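\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}

\title{The sharp Gevrey threshold for wellposedness\\ beyond the Yudovich class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elgindi, Murray and Said introduced a local wellposedness class for the 2d Euler equation made of odd, $m$-fold symmetric, analytic vorticities with a singularity $(r+\theta)^{-\alpha}$. We show that the threshold for such a theory is Gevrey regularity of order $1/\alpha$, and that this regularity is needed only in the radial direction. Wellposedness holds up to and including this order, without oddness and with no regularity in the angle. Above it, solutions in the class can fail to exist for any positive time. We also give an Osgood-type criterion for finite time blow up, which is sharp for monotone scale invariant data.
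\end{abstract}

\section{Introduction}

A two dimensional ideal fluid is governed by the vorticity equation
\begin{equation}\label{euler}
\p_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad \Delta\psi=\omega,
\end{equation}
where $v^\perp=(-v_2,v_1)$. Bounded, integrable vorticity determines a unique global flow, while vorticity in $L^p$ in general does not. It is therefore natural to ask which unbounded structures the equation is able to propagate.

Elgindi, Murray and Said \cite{EMS} gave a local theory for vorticities that are odd and $\frac{2\pi}m$ periodic in $\theta$, with $m\ge3$, and that have a singularity $(r+\theta)^{-\alpha}$, $0<\alpha<1$. Their data are analytic in both $r$ and $\theta$ in a weighted sense. They remarked that Gevrey regularity of some order $\sigma\le1/\alpha$ should suffice, and they showed that the solution starting from $-(r+\theta)^{-\alpha}$ has a finite lifespan. Here we determine how much regularity such a theory requires, and how strong a singularity is needed for blow up. Informally, our results are the following.

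\begin{theorem}
Let $m\ge3$ and $0<\alpha<1$, and consider $m$-fold symmetric solutions of \eqref{euler}.
\begin{itemize}
\item Suppose that $\omega_0$ is Gevrey of order $\sigma\le1/\alpha$ in $\log r$, with bounds that are merely weak-$L^{1/\alpha}$ in $\theta$. Then local existence, uniqueness and continuous dependence hold among solutions that keep this regularity along the transported rays. For odd data, a bound by $(r+\theta)^{-\alpha}$ and weighted angular Gevrey regularity persist if they are present initially.
\item The exponent $1/\alpha$ is optimal, even for odd, compactly supported data that are bounded by $(r+\theta)^{-\alpha}$ and smooth away from the origin.
\item Solutions can leave the class in finite time starting from a singularity as weak as $|\log(r+\theta)|^{\gamma}$ with $\gamma>1$. For monotone scale invariant data of the appropriate sign, blow up occurs exactly when an Osgood condition fails.
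\end{itemize}
\end{theorem}

\subsection{Background and Related Work}

\subsubsection*{Existence and Uniqueness Results}
Yudovich's theory \cite{Y1} extends to slightly unbounded vorticity \cite{Y2,V}, and singularities of $\log\log$ type are propagated \cite{DEL}. Elgindi and Jeong removed the decay assumption under symmetry. We will use their result \cite[Theorem A]{EJ}: if $\omega_0$ is bounded and $m$-fold symmetric with $m\ge3$, there is a unique global $m$-fold symmetric solution with bounded vorticity and $|u|\le Cr$. This class contains scale invariant solutions, which were studied further in \cite{EMS2} and, for unbounded profiles, in \cite{JS}. We know of no extension of the theory of \cite{EMS} below analytic regularity.

\subsubsection*{Tangential Regularity}
For bounded vorticity, finite regularity along a family of curves is propagated \cite{Ch}. For Lipschitz velocity, so is Gevrey regularity in one Lagrangian direction \cite{CKV}. Vortex sheets, at the other extreme, are wellposed for analytic data \cite{SSBF} and ill-posed in Sobolev spaces \cite{CO}. Thin analytic vortex layers were treated in \cite{BP,CLS,EFM}. The closest of these to our method is the work of Enciso, Fern\'andez and Meyer \cite{EFM}, who write a layer as a superposition of analytic material curves and need very little regularity across them. Theorem \ref{thm:wp} describes the range between bounded vorticity and sheets: $L^p$ across the curves goes with Gevrey order $p$ along them.

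\subsubsection*{Ill-posedness and Non-uniqueness}
Non-uniqueness for the unforced equation with $L^p$ vorticity was recently obtained in the preprints \cite{Coi,Choi,HQSZ}. Ill-posedness of the linearization at non-radial homogeneous steady states is shown in \cite{Coi2}. Our question is different: we ask at what regularity a given singular structure stops being propagated.

\subsection{Main Results}
Fix $m\ge3$, and put $L=\pi/m$ and $\T=\R/2L\mathbb Z$. Let $x=\log r$ and $w=w_1+iw_2=(u^r+iu^\theta)/r$. We also regard $w$ as a vector field on the cylinder $\R_x\times\T_\theta$. Then \eqref{euler} becomes
\begin{equation}\label{cyl}
\p_t(e^{2x}\omega)+\dv(e^{2x}\omega w)=0,\qquad \cL w:=(\p_x-i\p_\theta+2)w=i\omega .
\end{equation}
A \emph{solution} is a distributional solution of \eqref{cyl} in which $\omega\in L^\infty_tL^1_{loc}$ is weakly continuous in time and $w$ is bounded, that is, $|u|\le Cr$. A solution of $\cL w=0$ has angular Fourier coefficients $c_ne^{-(n+2)x}$, $n\in m\mathbb Z$, so it vanishes if it is bounded. Thus $\omega$ determines $w$. The solutions we construct have $\sup_r\int|\omega|\,d\theta<\infty$, so by a cutoff argument they satisfy \eqref{euler} across the origin.

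\subsubsection*{Local Wellposedness}
For $0\le\beta\le1$, $\sigma\ge1$ and a radius $\lambda>0$, define
\begin{equation}\label{norm}
|f|_\beta=\sup_{I}|I|^{\beta-1}\int_I\|f(\cdot,\theta)\|_{C^{1/2}(\R)}\,d\theta,\qquad
\|f\|_{\beta,j}=\sum_{n=0}^\infty(n+1)^j\frac{\lambda^n}{(n!)^\sigma}|\p_x^nf|_\beta ,
\end{equation}
where $I$ runs over the arcs of $\T$. Thus $|\cdot|_0$ is an $L^\infty$ norm in the angle and $|\cdot|_1$ is an $L^1$ norm. We write $f\in\cM^\sigma_\beta$ if $\|f\|_{\beta,0}<\infty$ for some $\lambda$. A family is \emph{bounded} in $\cM^\sigma_\beta$ if these norms are bounded for a common $\lambda$. For example, if $0<\alpha<1$ then $\omega_0\in\cM^\sigma_\alpha$ whenever
\[
|(r\p_r)^n\omega_0(r,\theta)|\le A^n(n!)^\sigma N(\theta)\quad\text{for all }n\ge0,\qquad N\in L^{1/\alpha,\infty}(\T).
\]
Such a function may be unbounded on every open set.

In the absence of angular regularity, smoothness has to be measured along curves that move with the fluid. A \emph{foliation} is a Lipschitz function $Y(x,b)$, or $Y(t,x,b)$, such that $Y-b$ is $2L$-periodic in $b$ and $\p_bY\ge c>0$. Its \emph{leaves} are the curves $\theta=Y(x,b)$, so that $Y=b$ is the foliation by rays. Given a solution and a foliation, set
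\[
\Omega(t,x,b)=\omega(t,x,Y),\qquad W(t,x,b)=U+iV=w(t,x,Y),\qquad D_t=\p_t+U\p_x .
\]
We call $(\omega,Y)$ a \emph{stratified solution} of class $(\sigma,\alpha)$ on $[0,T]$ if $D_tY=V$, if $\Omega(t)$ is bounded in $\cM^\sigma_\alpha$, and if $W(t)$, $\p_xY(t)$, $\p_bY(t)$ are bounded in $\cM^\sigma_0$.

\begin{theorem}\label{thm:wp}
Let $0<\alpha\le1$ and $1\le\sigma\le1/\alpha$. Let $Y_0$ be a foliation with $\nabla Y_0\in\cM^\sigma_0$, and let $\Omega_0\in\cM^\sigma_\alpha$ be real. For instance, take $Y_0=b$ and $\Omega_0=\omega_0$.
\begin{itemize}
\item[(a)] There is a stratified solution of class $(\sigma,\alpha)$ with these data on an interval $[0,T]$. The time $T>0$ depends only on $m,\alpha,\sigma$, on $\inf\p_bY_0$, and on bounds for $\nabla Y_0$ and $\Omega_0$. Two such solutions with the same data agree for as long as both exist, so there is a maximal time of existence $T_*$.
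\item[(b)] If $\Omega_0^k$ is bounded in $\cM^\sigma_\alpha$ and $|\Omega_0^k-\Omega_0|_1\to0$, then on a common interval $[0,T]$ the solutions with data $(Y_0,\Omega_0^k)$ satisfy $Y^k\to Y$ and $W^k\to W$ uniformly, and $\sup_t|\Omega^k-\Omega|_1\to0$.
\item[(c)] Suppose that $Y_0=b$, that $\omega_0$ is odd, and that $|\omega_0|\lesssim(r+\theta)^{-\alpha}$ for $0<\theta<L$. Then $\omega(t)$ has the last two properties, uniformly on compact subsets of $[0,T_*)$.
\end{itemize}
\end{theorem}

When $Y_0=b$, part (b) shows that $\omega$ is, for a short time, the limit of the solutions of \cite{EJ} obtained by setting $\omega_0$ to zero on the rays where $\sup|\omega_0|>k$.

Our second theorem makes no reference to a foliation in its positive part. Let $\rho(\theta)=\theta(L-\theta)/L$. Let $\cG^\sigma_{-\alpha}$ be the class of odd, $m$-fold symmetric functions such that, for some $A$,
\begin{equation}\label{G}
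|(r\p_r)^j(\rho\p_\theta)^kf|\le A^{1+j+k}((j+k)!)^\sigma(r+\theta)^{-\alpha}\qquad(j,k\ge0,\ 0<\theta<L).
\end{equation}
A family is bounded in $\cG^\sigma_{-\alpha}$ if one $A$ serves for all its members.

\begin{theorem}\label{thm:sharp}
Let $0<\alpha<1$.
\begin{itemize}
\item[(a)] If $1\le\sigma\le1/\alpha$ and $\omega_0\in\cG^\sigma_{-\alpha}$, then the solution of Theorem \ref{thm:wp} with $Y_0=b$ is bounded in $\cG^\sigma_{-\alpha}$ on some interval $[0,T]$. On any interval, there is at most one solution with datum $\omega_0$ that is bounded in $\cG^\sigma_{-\alpha}$.
\item[(b)] There is a compactly supported $\omega_0\in\bigcap_{\sigma>1/\alpha}\cG^\sigma_{-\alpha}$, smooth on $\R^2\setminus\{0\}$, such that for no $T>0$ does an odd solution with this datum satisfy
\begin{equation}\label{low}
\theta^\alpha\big(|\omega|+|r\p_r\omega|\big)\le C\qquad(0\le t\le T,\ r>0,\ 0<\theta<L).
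\end{equation}
Nor is there a stratified solution, of any class, with data $(Y_0,\Omega_0)=(b,\omega_0)$.
\end{itemize}
\end{theorem}

\begin{remark}
The class $\mathcal C^\omega_{-\alpha}$ of \cite{EMS} is defined by analytic bounds on $(r+\theta)^{k+\alpha}\p_r^kf$ and $(r+\theta)^{k+\alpha}\p_\theta^kf$. It is contained in $\cG^1_{-\alpha}$ (see Section \ref{sec:ang}). So all of its data are covered, and a solution bounded in one of its norms agrees with ours.

The weights that we propagate are weaker, and some weakening is needed at infinity. Indeed, for $\omega_0=(r+\theta)^{-\alpha}$ and large $r$, the radial velocities on the two sides of the sector have opposite signs and size $r^{1-\alpha}$. Hence $\omega(t,r,0)-\omega(t,r,L)\gtrsim tr^{-2\alpha}$, whereas membership in $\mathcal C^\omega_{-\alpha}$ would make this $O(r^{-1-\alpha})$.

We use no result of \cite{EMS}, and we do not address the further assertion there that uniqueness requires only two derivatives.
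\end{remark}

\subsubsection*{Finite Time Blow Up}
\begin{theorem}\label{thm:blow}
In Theorem \ref{thm:wp} let $Y_0=b$. Suppose that $\omega_0(r,\theta)\to g_0(\theta)$ as $r\to0$ for a.e.\ $\theta$, where $g_0$ is odd and $g_0\le0$ on $(0,L)$. Put $\Gamma(\theta)=\int_0^\theta|g_0|$.
\begin{itemize}
\item[(a)] We have
\begin{equation}\label{osg}
T_*\le\frac1L\int_0^L\frac{d\theta}{\Gamma(\theta)} .
\end{equation}
The same bound holds for the lifespan in $\cG^\sigma_{-\alpha}$ in Theorem \ref{thm:sharp}(a).
\item[(b)] Suppose that $\omega_0=g_0$ and that $|g_0|$ is nonincreasing on $(0,L)$. Then $T_*<\infty$ if and only if the integral in \eqref{osg} is finite. In that case $\int_0^{T_*}\|\omega(t)\|_{L^1(\T)}\,dt=\infty$.
\end{itemize}
\end{theorem}

For the profile $g_0=-\theta^{-\alpha}$ treated in \cite{EMS}, this gives $T_*\le\frac{1-\alpha}{\alpha}L^{\alpha-1}$. The odd extension of $-e^{-r}\log^\gamma(2+\frac1{r+\theta})$ lies in every $\cG^1_{-\alpha}$ and in every $L^p$, $p<\infty$, and it has a finite lifespan when $\gamma>1$. The corresponding scale invariant solution is global forward in time when $0\le\gamma\le1$. For data that depend on $r$, part (a) bounds the lifespan but, as in \cite{EMS}, does not say which norm diverges first.

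\subsection{Some remarks on the proof}
A perturbation of frequency $k$ in $x$ feels the vorticity within an angle $1/k$. The mass of that vorticity is at most $k^{\alpha-1}$, so the growth rate should be at most $k^\alpha$. Gevrey regularity of order $1/\alpha$ is exactly what absorbs this.

To see this without differentiating in $\theta$, we write the material curves as graphs, as in \cite{Br,EFM}. The Biot--Savart law then becomes a first order elliptic equation whose coefficient is merely bounded in $b$. We average its right side over arcs of length $\delta$ and put the remainder in an explicit corrector. For the $n$-th derivative, the choice $\delta\sim n^{-\sigma}$ costs a factor $n^{\alpha\sigma}\le n$. This factor is paid for by a decreasing radius, as in \cite{LO,EMS}.

The rate $k^\alpha$ is attained by Rayleigh's unstable shear layer \cite{R}, with width $1/k$ and vorticity $k^\alpha$. Obtaining ill-posedness by rescaling an instability is a familiar idea \cite{Gr,HN}, and so is the passage from linear to nonlinear instability \cite{Gr,Lin}. Our layer is not stationary, so we use an invariant cone that tolerates a slow drift of the background.

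The blow up criterion comes from integrating an inequality for the Jacobian $\p_bY$. The computation is related to the Lagrangian formulas for the generalized Proudman--Johnson equation in \cite{SS}.

\subsection{Organization of the Paper}
Section \ref{sec:wp} proves Theorems \ref{thm:wp} and \ref{thm:sharp}(a), taking one elliptic estimate for granted. Section \ref{sec:blow} proves Theorem \ref{thm:blow}, and Section \ref{sec:ill} proves Theorem \ref{thm:sharp}(b). The elliptic estimate is established in Section \ref{sec:ell}, and the unstable layer is constructed in the Appendix.

\section{Wellposedness Theory}\label{sec:wp}

Throughout this section $1\le\sigma\le1/\alpha$. A family of functions is \emph{uniformly Gevrey} if $|\p^\gamma f|\le A^{1+|\gamma|}(|\gamma|!)^\sigma$ with a single $A$. We use the following standard facts \cite{K1,K2}.
\begin{itemize}
\item This property is preserved by products, by applying a function analytic near the closure of the range, and by composing with a map $\mathrm{Id}+f$ with $f$ uniformly Gevrey.
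\item The inverse of a diffeomorphism of this form, with Jacobian bounded below, is of the same form.
\item So is the flow, for bounded times, of a uniformly Gevrey vector field that is continuous in time.
\end{itemize}

\subsection{The equations along the leaves}
Let $Y$ be a foliation with $\nabla Y\in\cM_0^\sigma$, and put
\[
\Lambda(x,b)=(x,Y),\qquad s=\p_xY,\qquad h=\p_bY,\qquad \kappa=\frac1{1-is},\qquad a=h\kappa .
\]
The map $\Lambda$ is bi-Lipschitz on the cylinder, and $s$ is Lipschitz because $\p_bs=\p_xh$. Changing variables in the weak form of $\cL w=f$ gives
\[
\p_x(hW)-i\p_b((1-is)W)+2hW=h\,f\circ\Lambda,\qquad W=w\circ\Lambda .
\]
Therefore, when $W$ and $\p_xW$ are bounded and $f\in L^1_{loc}$,
\begin{equation}\label{change}
\cL w=f\quad\Longleftrightarrow\quad \cL_aW:=a(\p_x+2)W-i\p_bW=a\,f\circ\Lambda .
\end{equation}
The Biot--Savart law is thus $\cL_aW=ia\Omega$. Since $h$, $s$ and $\Omega$ are real, it implies
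\begin{equation}\label{Wb}
\p_bW=-a\Omega-ia(\p_x+2)W,\qquad \p_bV-s\p_bU=\operatorname{Im}\big((1-is)\p_bW\big)=-h(\p_x+2)U .
\end{equation}
Differentiating $D_tY=V$ now gives
\begin{equation}\label{sh}
D_ts=\p_xV-s\p_xU,\qquad D_th=-h(\p_x+2)U .
\end{equation}
The first equation of \eqref{cyl} becomes $\p_t(e^{2x}h\Omega)+\p_x(e^{2x}hU\Omega)=0$. By \eqref{sh} this is equivalent to $D_t\Omega=0$. Hence, for a stratified solution, $q=(a,\kappa,\Omega)$ satisfies the polynomial system
\begin{equation}\label{sys}
D_tq=\cN(q,W):=\big(-a(2U+\kappa\p_x\overline W),\ \kappa\p_xU-\kappa^2\p_x\overline W,\ 0\big),\qquad \cL_aW=ia\Omega .
\end{equation}

\subsection{Propagation of the Gevrey regularity}\label{sec:prop}
For use in Section \ref{sec:ang}, we allow all functions here and in Section \ref{sec:ell} to depend on a parameter $\tau\in(-1,1)$. In that case $|\p_x^nf|_\beta$ is replaced in \eqref{norm} by
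\[
|D^nf|_\beta=\max_{j\le n}\sup_\tau|\p_x^j\p_\tau^{n-j}f|_\beta ,
\]
and the lower bound on $\p_bY_0$ is assumed uniform in $\tau$. Without a parameter, $D=\p_x$.

Write $f_n=\lambda^n(n!)^{-\sigma}|D^nf|_\beta$, with $\beta$ understood from the context. Since $\sigma\ge1$, Leibniz' rule gives $(fg)_n\le\sum_kf_kg_{n-k}$, where $f$ is measured with $\beta=0$. Consequently
\begin{equation}\label{prod}
\|fg\|_{\beta,1}\le\|f\|_{0,1}\|g\|_{\beta,1},\qquad \|fg\|_{\beta,2}\le2\|f\|_{0,2}\|g\|_{\beta,1}+2\|f\|_{0,1}\|g\|_{\beta,2}.
\end{equation}
A prime on a norm means that the radius is halved. We have
\begin{equation}\label{half}
\|f\|'_{\beta,2}+\|\p_xf\|'_{\beta,2}\le C_\lambda\|f\|_{\beta,0}.
\end{equation}
Set $\langle W\rangle_j=\|W\|_{0,j}+\|\p_xW\|_{0,j}$. Let $q^0=(a^0,\kappa^0,\Omega_0)$ be the initial value of $q$. The following estimate is proved in Section \ref{sec:ell}.

\begin{proposition}\label{prop:ell}
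There are $\epsilon_0,C>0$, depending only on $m$, on $\inf\p_bY_0$ and on a bound for $\nabla Y_0$, with the following property. Suppose that $\lambda\le1$ and
\begin{equation}\label{small}
|a-a^0|_0+\sum_{n\ge1}(n+1)\frac{\lambda^n}{(n!)^\sigma}|D^na|_0\le\epsilon_0 .
\end{equation}
Then for $F\in\cM^\sigma_1$ the equation $\cL_aW=F$ has exactly one solution with $|W|_0+|\p_xW|_0<\infty$. For $j=0,1$ it satisfies
\begin{equation}\label{ell}
\langle W\rangle_j\le C\lambda^{-\alpha}\|F\|_{\alpha,j+1},\qquad \langle W\rangle_j\le C\big(\|F\|_{1,j}+\|\p_xF\|_{1,j}\big).
\end{equation}
\end{proposition}

Given $\lambda_0\le1$ and $T>0$, we take norms at time $t$ with radius $\lambda(t)=\lambda_0e^{-t/T}$, and we set
\[
[f]_\beta=\sup_{0\le t\le T}\|f(t)\|_{\beta,1}+\frac1T\int_0^T\|f(t)\|_{\beta,2}\,dt .
\]

\begin{lemma}\label{lem:tr}
There are absolute constants $c,C>0$ with the following property. If $U$ is real and $T\sup_t\|U\|_{0,0}+\int_0^T\|U\|_{0,1}\,dt\le c\lambda_0$, then the solution of $\p_tf+U\p_xf=F$ satisfies
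\[
[f]_\beta\le C\Big(\|f(0)\|_{\beta,1}+\int_0^T\|F\|_{\beta,1}\,dt\Big).
\]
\end{lemma}

\begin{proof}
For fixed $(\tau,b)$, comparing two characteristics gives
\[
\|f(t)\|_{C^{1/2}}\le\|f(0)\|_{C^{1/2}}+\int_0^t\big(\|F\|_{C^{1/2}}+\|\p_xU\|_{L^\infty}\|f\|_{C^{1/2}}\big)dt'.
\]
We apply this to the derivatives of order $n$. The commutator is bounded by $\sum_{j=1}^n\binom nj|D^jU|_0|D^kf|_\beta$, where $k=n+1-j\le n$. By induction and Gr\"onwall's lemma, each $f_n$ is therefore bounded on $[0,T]$. Since $\binom nj\ge k$,
\[
\frac{\lambda^n}{(n!)^\sigma}\binom nj|D^jU|_0|D^kf|_\beta=\frac1\lambda\binom nj^{1-\sigma}k^\sigma U_jf_k\le\frac k\lambda U_jf_k .
\]
It follows that
\[
f_n(t)\le e^{-nt/T}f_n(0)+\int_0^te^{-n(t-t')/T}R_n\,dt',\qquad R_n=F_n+\frac1\lambda\Big(U_1f_n+\sum_{\substack{j+k=n+1\\ j,k\ge1}}kU_jf_k\Big).
\]
Hence $\sup_tf_n+\frac{n+1}T\int_0^Tf_n\le3\big(f_n(0)+\int_0^TR_n\big)$. Multiply by $n+1$ and sum over $n\le N$. Because $(n+1)k\le(j+1)(k+1)+(k+1)^2$, the terms containing $U$ contribute at most
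\[
\frac C{\lambda_0}\int_0^T\big(\|U\|_{0,1}\|f\|_{\beta,1}+\|U\|_{0,0}\|f\|_{\beta,2}\big)dt\le Cc\,[f]_\beta ,
\]
where all norms of $f$ are truncated at order $N$. We absorb this term and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm:wp}]
For triples $q$, we write $\|q\|_j$ and $[q]$ for the sum of the norms of the components, taken with $\beta=0,0,\alpha$. Choose $\lambda_0$ so small that $q^0$ has finite norm at radius $2\lambda_0$, and that the series in \eqref{small} for $a^0$ is at most $\epsilon_0/2$ at radius $\lambda_0$. The constants below may depend on $\lambda_0$ and on the data, but not on $T$. Let
\[
\mathcal X=\{q:[q-q^0]\le\epsilon_0/2\}.
\]
By Fatou's lemma, $\mathcal X$ is complete for the distance $[q-\tilde q]'$.

\emph{Step 1: a map of $\mathcal X$ into itself.} Every $q\in\mathcal X$ satisfies \eqref{small} at all times. Let $W$ solve $\cL_aW=ia\Omega$. By \eqref{prod} and \eqref{ell},
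\begin{equation}\label{Wbd}
\sup_t\langle W\rangle_0+\frac1T\int_0^T\langle W\rangle_1\,dt\le C .
\end{equation}
So Lemma \ref{lem:tr} applies for small $T$, both at full and at half radius. Define $q^+$ by $D_tq^+=\cN(q,W)$ and $q^+(0)=q^0$. Then $D_t(q^+-q^0)=\cN-U\p_xq^0$, and $\|\cN-U\p_xq^0\|_1\le C\langle W\rangle_1$. Hence $[q^+-q^0]\le CT$, and $q^+\in\mathcal X$ for small $T$.

\emph{Step 2: contraction.} Let $q,\tilde q\in\mathcal X$, and let $\delta$ denote differences. Then
\begin{equation}\label{diff}
\cL_a\delta W=ia\,\delta\Omega+\delta a\,\big(i\tilde\Omega-(\p_x+2)\tilde W\big),\qquad D_t\,\delta q^+=\delta\cN-\delta U\,\p_x\tilde q^+ .
\end{equation}
By \eqref{half} and \eqref{Wbd}, every factor here that is not a difference is bounded in $\|\cdot\|'_2$, uniformly in time. Thus $\langle\delta W\rangle'_j\le C\|\delta q\|'_{j+1}$ for $j=0,1$. Lemma \ref{lem:tr} gives
\[
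[\delta q^+]'\le C\int_0^T\|\delta q\|'_2\,dt\le CT[\delta q]' .
\]
For small $T$, the system \eqref{sys} therefore has exactly one solution in $\mathcal X$ with initial value $q^0$.

\emph{Step 3: recovering the foliation.} The function $N(b)=1+\|\Omega_0(\cdot,b)\|_{C^1}$ is integrable. Since $\Omega$ is transported, it is real, and the first identity in \eqref{Wb} gives
\begin{equation}\label{ac}
\|\p_bW(t,\cdot,b)\|_{C^1}\le CN(b).
\end{equation}
In particular $W$ is continuous in $b$. Define $Y$ on every leaf by $D_tY=V$ and $Y(0)=Y_0$. Then $s=\p_xY$ solves the first equation of \eqref{sh}, so it is bounded. The functions $(1-is)^{-1}$ and $\kappa$ solve the same ordinary differential equation along characteristics, so they agree. It follows from \eqref{sys} that $h:=a/\kappa$ solves the second equation of \eqref{sh}. Thus $h$ is real and bounded below. As $|\kappa|$ is bounded below, $s$ and $h$ are bounded in $\cM^\sigma_0$.

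It remains to show that $h=\p_bY$. Comparing two leaves by means of \eqref{ac} and Gr\"onwall's lemma, we see that $Y$ and $s$ are absolutely continuous in $b$, with derivatives bounded by $CN(b)$. We may thus differentiate $D_tY=V$ in $b$. By \eqref{Wb},
\[
D_t\p_bY=\p_bV-s\p_bU=-h(\p_x+2)U=D_th .
\]
The initial values agree, so $\p_bY=h$ and $Y$ is a foliation. By \eqref{change} and the equivalence noted after \eqref{sh}, the pair $\omega=\Omega\circ\Lambda^{-1}$, $w=W\circ\Lambda^{-1}$ solves \eqref{cyl}.
\end{proof}

\subsection{Uniqueness and continuous dependence}
Suppose that two stratified solutions agree at some time, which we call $0$. Both satisfy \eqref{sys}, so $\p_tq$ is bounded at some radius for each of them. If $\lambda_0$ is small, both then satisfy $[q-q^0]\le CT$, and so they lie in $\mathcal X$ for small $T$. By Step 2 they have the same $q$ and $W$ on $[0,T]$, and hence the same $Y$. The set of times at which they agree is closed, so (a) follows.

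For (b), consider two data $\Omega_0,\tilde\Omega_0$ from a bounded family, and let $e=\|\delta\Omega_0\|_{1,1}$ at radius $\lambda_0$. Let $E$ solve $D_tE=0$ with $E(0)=\delta\Omega_0$. Then $[E]_1\le Ce$ by Lemma \ref{lem:tr}. The remainder $p=\delta q-(0,0,E)$ vanishes initially and solves $D_tp=\delta\cN-\delta U\p_x\tilde q$. In \eqref{diff}, apply the second bound of \eqref{ell} to the source $iaE$ and the first bound to the other terms. This gives
\[
\langle\delta W\rangle_j'\le C(\|p\|'_{j+1}+e),\qquad j=0,1.
\]
Since $\cN$ does not contain $\Omega$, we get $[p]'\le CT([p]'+e)$. For small $T$ it follows that $|\delta\Omega|_1+|\delta W|_0\le Ce$. Also $|\delta Y|\le Ce$, because $D_t\delta Y=\delta V-\tilde s\,\delta U$. Finally, $e\to0$ under the hypotheses of (b). Indeed, the tails of the series are uniformly small, and $|\p_x^nf|_1^2\le C_n|f|_1|\p_x^{2n}f|_1$.

For (c), let $\xi$ solve $D_t\xi=0$ with $\xi(0)=x$. Then
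\begin{equation}\label{label}
\omega(t,x,Y(t,x,b))=\omega_0(\xi(t,x,b),b),\qquad|\xi-x|\le Ct .
\end{equation}
By uniqueness and reflection symmetry, $\omega$ and $Y$ are odd. So $Y$ fixes $b=0$ and $b=L$, and $Y$ is comparable to $b$ on $(0,L)$. Now (c) follows from \eqref{label}. This completes the proof of Theorem \ref{thm:wp}.

\subsection{Angular regularity: proof of Theorem \ref{thm:sharp}(a)}\label{sec:ang}
Let $\eta(\theta)=\log\frac\theta{L-\theta}$, so that $\p_\eta=\rho\p_\theta$. Then \eqref{G} is a weighted Gevrey bound on $\R^2_{x,\eta}$. The weight varies by a bounded factor on unit squares, so \eqref{G} is preserved by composition with maps $\mathrm{Id}+f$, $f$ uniformly Gevrey. Translation by $\tau$ in $\eta$, extended to be odd, is
\[
\vartheta_\tau(b)=\frac{Le^\tau b}{L+(e^\tau-1)|b|},\qquad|b|\le L .
\]
Its derivative $\vartheta_\tau'$ in $b$ is bounded below and analytic in $\tau$, uniformly in $b$ and for bounded $\tau$. Moreover $\rho(\vartheta_\tau(b))=\vartheta_\tau'(b)\rho(b)$ on $(0,L)$.

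\emph{Existence.} Apply Section \ref{sec:prop}, with the parameter, to the data $\vartheta_\tau(b)$ and $\omega_0(x,\vartheta_\tau(b))$. These are relabelings of $(b,\omega_0)$. By uniqueness, the resulting foliation is $Y^\tau(t,x,b)=Y(t,x,\vartheta_\tau(b))$. For $0<b<L$, the quotients $Y^\tau/b$ and $(L-Y^\tau)/(L-b)$ are averages of $\p_bY^\tau$. So they are bounded below and uniformly Gevrey in $(x,\tau)$.

Define $H$ by $H(t,x,\eta(b))=\eta(Y(t,x,b))$. Then
\[
H(t,x,\eta(b)+\tau)-\eta(b)=\log\frac{Y^\tau}b-\log\frac{L-Y^\tau}{L-b}.
\]
Hence $H-\eta$ is uniformly Gevrey in $(x,\eta)$. Also $\p_\eta H=h\rho(b)/\rho(Y)$ is bounded below. Lemma \ref{lem:tr}, applied with the parameter to $D_t(\xi-x)=-U$, shows that $\xi-x$ is uniformly Gevrey in $(x,\eta)$ as well. In these variables, \eqref{label} reads $\omega(t)=\omega_0\circ(\xi,\eta)\circ(x,H)^{-1}$. Thus $\omega(t)$ is bounded in $\cG^\sigma_{-\alpha}$.

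\emph{Uniqueness.} We prove this in the larger class in which the weight in \eqref{G} is $\theta^{-\alpha}$. Let $\omega$ be a solution bounded in that class. At each time, apply Proposition \ref{prop:ell} with the foliation $\vartheta_\tau(b)$, with $a=\vartheta_\tau'$, and with $F=ia\,\omega(t,x,\vartheta_\tau(b))$. By \eqref{change}, $w$ is uniformly Gevrey in $(x,\eta)$. By oddness $w_2=0$ at $\theta=0,L$, and $\p_\theta w_2=-(\p_x+2)w_1$. Therefore
\[
w_2(x,\vartheta_\tau(b))=-\int_0^b\vartheta_\tau'\,(\p_x+2)w_1(x,\vartheta_\tau)\,db'=\int_b^L\vartheta_\tau'\,(\p_x+2)w_1(x,\vartheta_\tau)\,db' .
\]
It follows that $(w_1,w_2/\rho)$, which is the velocity in the variables $(x,\eta)$, is uniformly Gevrey.

For a time depending only on $A$, the flow of this field is $C^1$-close to the identity. It then maps horizontal lines to the graphs of a function $H$, with $H-\eta$ uniformly Gevrey and $\p_\eta H\ge\frac12$. Put $Y=\vartheta_{H-\eta}(b)$, extended to be odd. Then $\p_xY=\rho(Y)\p_xH$ and $\p_bY=\vartheta'_{H-\eta}(b)\,\p_\eta H$ on $(0,L)$. So $(\omega,Y)$ is a stratified solution of class $(\sigma,\alpha)$ with $Y_0=b$. By Theorem \ref{thm:wp}, two solutions with the same datum agree for a time depending only on $A$. Repeating the argument covers the whole interval. \qed

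\medskip
We also verify that $\mathcal C^\omega_{-\alpha}\subset\cG^1_{-\alpha}$, by Bernstein's classical argument. On a unit square in $(x,\eta)$, a function in $\mathcal C^\omega_{-\alpha}$ extends holomorphically, in each variable separately, to a neighborhood of fixed size. These extensions are bounded by a multiple $M$ of the weight. The double Chebyshev coefficients of the function are therefore at most $4M\varrho^{-\max(j,k)}$, for a fixed $\varrho>1$. This gives a joint holomorphic extension, and Cauchy's estimates give \eqref{G}.

\subsection{Motion of the fluid at the origin}\label{sec:origin}
We first record how to pass to a limit in \eqref{cyl}. Suppose that $(\omega_j,w_j)$ are solutions, that $w_j$ is uniformly bounded and locally equicontinuous in space, and that $\omega_j$ is bounded in $L^\infty_tL^1_{loc}$. Suppose also that $\omega_j(t)\to\omega(t)\in L^1_{loc}$ against compactly supported continuous functions, for every $t$. Each limit point of $w_j(t)$ is the unique bounded solution of $\cL w=i\omega(t)$. So $w_j(t)\to w(t)$ locally uniformly, and $(\omega,w)$ is a solution.

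\begin{proposition}\label{prop:origin}
Let $\omega_0(x,\theta)\to g_0(\theta)$ as $x\to-\infty$, for a.e.\ $\theta$. Suppose that on $[0,T]$ this datum has a stratified solution with $Y_0=b$, or a solution bounded in $\cG^\sigma_{-\alpha}$. Then $(b,g_0)$ has a stratified solution on $[0,T]$ that is independent of $x$.
\end{proposition}

\begin{proof}
Consider the translates $\omega_j(t,x,\theta)=\omega(t,x-j,\theta)$. In the first case, along a subsequence, $Y_j$ converges locally uniformly to a foliation, and $h_j(t)$ converges weak-$*$ for each $t$. By \eqref{label}, $\Omega_j\to g_0$ pointwise a.e., dominated by $N(b)$. Hence $\int\omega_j\varphi=\int\Omega_j\,\varphi(x,Y_j)\,h_j$ converges for each $t$ and each $\varphi\in C_c$. The $w_j$ are equicontinuous by \eqref{ac}. So the limit is a solution. The Gevrey bounds and the equation $D_tY=V$ pass to the limit, which is thus a stratified solution with data $(b,g_0)$. By uniqueness it is invariant under translations in $x$.

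In the second case, $\p_xw_j$ is bounded and $|\p_\theta w_j|\le C|\theta|^{-\alpha}$. A subsequence converges to a solution that satisfies \eqref{G} with the weight $\theta^{-\alpha}$. By the uniqueness proved in Section \ref{sec:ang}, it is independent of $x$. Since $\p_\theta w_2=-2w_1$ is bounded, the flow of $w_2$ is a foliation that makes this solution stratified.
\end{proof}

\section{Finite time blow up and the Osgood condition}\label{sec:blow}

\subsection{Proof of Theorem \ref{thm:blow}(a)}
By Proposition \ref{prop:origin}, it suffices to consider a stratified solution $\omega=g(t,\theta)$ that is independent of $x$. It is odd, and $g\le0$ on $(0,L)$. The Biot--Savart law gives $w=-\p_\theta G+2iG$, where $\p_\theta^2G+4G=g$ and $G(0)=G(L)=0$. Since $2L<\pi$,
\begin{equation}\label{green}
G(\theta)=\int_0^L\frac{\sin(2\min(\theta,\theta'))\,\sin(2L-2\max(\theta,\theta'))}{2\sin2L}\,|g(\theta')|\,d\theta'\ge0 .
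\end{equation}
So $V\ge0$ on $(0,L)$. By \eqref{Wb} and \eqref{sh},
\[
\p_bU=h(|g_0|+2V)\ge h|g_0|,\qquad h=\exp\Big(-2\int_0^tU\,dt'\Big).
\]
Put $R(t,b)=\int_0^th\,dt'$. Then $\p_bh\le-2|g_0|R\,\p_tR$, and integrating in time gives $\p_bR\le-|g_0|R^2$. Thus $\p_b(1/R)\ge|g_0|$ for $t>0$, and so $R\le1/\Gamma$. Since $\int_0^Lh\,db=L$ at all times,
\[
Lt=\int_0^LR(t,b)\,db\le\int_0^L\frac{db}{\Gamma(b)} .
\]
This proves \eqref{osg}. \qed

\subsection{Proof of Theorem \ref{thm:blow}(b)}
The solution is independent of $x$ by uniqueness. Let $z(t)=L\exp(-2\int_0^t\|U\|_{L^\infty})$, so that $z/L\le h\le L/z$. If $z$ is bounded below on $[0,T_*)$, then Theorem \ref{thm:wp} can be restarted from $(Y(t),g_0)$ for a uniform time. So $T_*<\infty$ forces $z\to0$. By \eqref{green}, $\|U\|_{L^\infty}\le C\|g\|_{L^1}$, and hence $\int_0^{T_*}\|g\|_{L^1}\,dt=\infty$ in that case.

Since $|g_0|$ is nonincreasing, $0\le h\le L/z$ and $\int_0^Lh=L$, we have
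\[
\int_0^L|g|\,d\theta=\int_0^Lh|g_0|\,db\le\frac Lz\,\Gamma(z).
\]
Therefore $z'\ge-C\Gamma(z)$. If the integral in \eqref{osg} diverges, then $z$ cannot reach $0$ in finite time, and $T_*=\infty$. The converse is part (a). \qed

\section{Ill-posedness above the threshold}\label{sec:ill}

Let $S=(\R/4\pi\mathbb Z)\times(0,\infty)$, with coordinates $(x,y)$. In this section $\|\cdot\|$ is the norm of $L^2(S)$. Lemma \ref{lem:ray} provides a function $\bar g\in C_c^\infty(0,\infty)$, of Gevrey order $1/\alpha$, for which the operator
\begin{equation}\label{A}
\cA f=-\bar U\p_xf-Bf,\qquad \bar U(y)=\int_y^\infty\bar g,\qquad Bf=\bar g'\,\p_x\Delta_D^{-1}f,
\end{equation}
has an eigenfunction $\phi_*(y)e^{ix/2}$ whose eigenvalue has positive real part. Here $\Delta_D$ is the Dirichlet Laplacian, and $B$ vanishes on functions of $y$ alone.

On the Fourier mode $e^{ikx}$, $k\neq0$, the operator $B$ is Hilbert--Schmidt and has operator norm $O(1/|k|)$. So $B$ is compact, and by Duhamel's formula $e^{\cA}$ is a compact perturbation of a unitary operator. Its spectrum outside the closed unit disc is thus nonempty and consists of isolated eigenvalues of finite multiplicity.

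Choose a circle $|z|=\varrho>1$ in the resolvent set of $e^\cA$, with the eigenvalue corresponding to $\phi_*$ outside it. Let $\Pi$ be the Riesz projection for the spectrum outside this circle. It has finite rank, preserves real functions, and annihilates functions of $y$ alone. By the spectral radius formula, we can fix an integer $T_0\ge1$ such that, with $M=\varrho^{T_0}$,
\begin{equation}\label{gap}
\|e^{T_0\cA}\Pi f\|\ge10M\|\Pi f\|,\qquad\|e^{T_0\cA}(1-\Pi)f\|\le M\|f\| .
\end{equation}
By approximating $\phi_*$ in $L^2$, we find $\phi\in C_c^\infty(0,\infty)$ of Gevrey order $1/\alpha$ such that $\varphi=\operatorname{Re}(\phi(y)e^{ix/2})$ satisfies $0<\|\varphi\|\le2\|\Pi\varphi\|$.

\subsection{Nonlinear instability of a thin layer}
Given $\ell>0$, let $\omega^\sharp$ denote $\omega$ minus its average over $0<x<4\pi\ell$.

\begin{proposition}\label{prop:inst}
There are $c_0,C_0,R_0>0$ with the following property. Let $A>0$, $0<\nu\le c_0$ and $0<\ell\log(1/\nu)\le c_0$. Let $\omega$ be the bounded solution with odd datum
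\begin{equation}\label{block}
A\big(\bar g(\theta/\ell)+\nu\varphi(x/\ell,\theta/\ell)\big),\qquad0<\theta<L .
\end{equation}
Then at some time $t\le C_0A^{-1}\log(1/\nu)$,
\[
\int_{Q_\ell}|\omega^\sharp(t)|\,dx\,d\theta\ge c_0A\ell^2,\qquad Q_\ell=(0,4\pi\ell)\times(0,R_0\ell).
\]
\end{proposition}

\begin{proof}
By \cite{EJ}, the solution is global, odd and $4\pi\ell$-periodic in $x$. Its velocity is log-Lipschitz, so $\omega$ is transported by the flow. Measure lengths in units of $\ell$, vorticity in units of $A$, and time in units of $1/A$. On the part $0<y<L/\ell$ of $S$, the equations become
\[
\p_t\omega+w\cdot\nabla\omega=0,\qquad w=w[\omega]=(-\p_y\Psi,(\p_x+2\ell)\Psi),\qquad(\p_x+2\ell)^2\Psi+\p_y^2\Psi=\omega,
\]
with $\Psi=0$ on the boundary. Note that $\dv w=-2\ell w_1$. We extend all functions by zero to $S$.

\emph{Step 1: the velocity and the background.} On the mode $k\in\frac12\mathbb Z$, the Green function for $\Psi$ is
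\[
-\frac{\sinh(\mu\min(y,y'))\,\sinh(\mu(L/\ell-\max(y,y')))}{\mu\sinh(\mu L/\ell)},\qquad\mu=k-2i\ell .
\]
For $k\ne0$, the kernels of $w_1$ and $w_2$ are bounded by $Ce^{-|k||y-y'|}$. As $\ell\to0$, they converge pointwise to the corresponding kernels for $\Delta_D$. For $k=0$, we have $|\sinh(\mu L/\ell)|=\sin2L>0$. The kernel of $w_2$ is then $O(\min(1,\ell y))$, while that of $w_1$ is bounded and tends to $\mathbf 1_{y<y'}$.

The function $(\sum_{k\ne0}e^{-2|k||y|})^{1/2}$ is integrable on $\R$. So the Cauchy--Schwarz and Young inequalities give
\begin{equation}\label{vel}
\|w[f]\|_{L^\infty}\le C(\|f\|_{L^\infty}+\|f\|_{L^1}),\qquad\|w[f]\|_{L^2(y<R)}\le C_R(\|f\|+\|f\|_{L^1}).
\end{equation}
The area $v(t)$ of $\{\omega(t)\ne0\}$ therefore satisfies $v'\le C\ell(1+v)v$. Hence $v$ and $\|w\|_{L^\infty}$ stay bounded as long as $\ell t$ is small.

Let $\bar\omega(t,y)$ be the solution with $\nu=0$. Its vertical velocity vanishes at $y=0$ and has derivative $O(\ell)$. So, while $\ell t$ is small, $\bar\omega$ is supported in a fixed interval and $\|\bar\omega(t)-\bar g\|_{C^1}\le C\ell t$. The difference $f=\omega-\bar\omega$ satisfies $\|f\|_{L^1}\le C\|f\|$ and
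\begin{equation}\label{pert}
\p_tf+w\cdot\nabla f=-B_{\ell,t}f,\qquad\frac d{dt}\|f\|^2=-2\int fB_{\ell,t}f-2\ell\int w_1f^2,
\end{equation}
where $B_{\ell,t}f=\p_y\bar\omega\;w_2[f]$. As $\ell(1+t)\to0$, the kernel bounds show that $w[\bar\omega]\to(\bar U,0)$ in $L^2_{loc}$. They also show that $B_{\ell,t}\to B$ in operator norm. Indeed, each nonzero mode converges in Hilbert--Schmidt norm, the high modes are uniformly small, and the zero mode has norm $O(\ell^{1/2})$.

\emph{Step 2: an invariant cone.} We claim that there is $\delta>0$ such that, if
\[
\ell(t+T_0)\le\delta,\qquad0<\|f(t)\|\le\delta,\qquad\|f(t)\|\le2\|\Pi f(t)\|,
\]
then
\begin{equation}\label{cone}
2\|f(t)\|\le\|f(t+T_0)\|\le2\|\Pi f(t+T_0)\| .
\end{equation}
Suppose not, and take counterexamples $f^n$, $t_n$ with $\delta_n\to0$. Put $F^n(t)=f^n(t_n+t)/\|f^n(t_n)\|$ for $0\le t\le T_0$. By \eqref{pert}, $F^n$ is bounded in $L^\infty_tL^2$. So $f^n\to0$ in $L^2\cap L^1$ on these time intervals, and by \eqref{vel} the velocities tend to $(\bar U,0)$ in $L^\infty_tL^2_{loc}$.

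Along a subsequence, $F^n(t)\rightharpoonup F(t)$ for every $t$. Passing to the limit in \eqref{pert} gives $F(t)=e^{t\cA}F(0)$. We have $\|F(0)\|\le1$, and $\|\Pi F(0)\|\ge\frac12$ because $\Pi$ has finite rank. Since $B$ is compact, the energy identity also passes to the limit:
\[
\lim_n\|F^n(T_0)\|^2-1=-2\int_0^{T_0}\!\!\int F\,BF=\|F(T_0)\|^2-\|F(0)\|^2 .
\]
Let $p=\|\Pi F(T_0)\|=\lim_n\|\Pi F^n(T_0)\|$. By \eqref{gap}, $p\ge5M$ and $\big|\|F(T_0)\|-p\big|\le M$. Therefore
\[
4\le p-M\le\lim_n\|F^n(T_0)\|\le p+M+1<2p .
\]
So \eqref{cone} holds for large $n$, which is a contradiction.

\emph{Step 3: growth.} Start from $f(0)=\nu\varphi$ and iterate \eqref{cone}. If $c_0$ is small, the condition $\ell(t+T_0)\le\delta$ holds until we reach a time $t\le C_0\log(1/\nu)$ at which $\delta<\|f\|\le2\|\Pi f\|$. Choose $R_0$ so that the operator $\Pi\mathbf 1_{y>R_0}$ has norm at most $\frac14$. Since $\Pi f=\Pi f^\sharp$ and $f^\sharp=\omega^\sharp$,
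\[
\tfrac12\|f\|\le\|\Pi\|\,\|\mathbf 1_{y<R_0}\omega^\sharp\|+\tfrac14\|f\| .
\]
Thus $\|\mathbf 1_{y<R_0}\omega^\sharp\|\ge\delta/(4\|\Pi\|)$. As $\omega^\sharp$ is bounded, its $L^1$ norm on $\{y<R_0\}$ is bounded below. Undoing the scaling finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(b)}
For large $n$, apply Proposition \ref{prop:inst} with
\[
\ell_n=e^{-n},\qquad A_n=\ell_n^{-\alpha}/n,\qquad\nu_n=e^{-A_n/n}.
\]
Call the datum \eqref{block} $\omega_0^n$, and call the resulting time $t_n$. Then $t_n\le C_0/n$.

\emph{Localization.} For each $n$ there is $N_n\ge4\pi$ with the following property. Consider any solution on $[0,t_n]$ with $|w|\le n$. Suppose that, in the region $|x|\le N_n$, it satisfies $\omega(0)=\omega_0^n$ and $|\omega|\le\|\omega_0^n\|_{L^\infty}$. Then
\begin{equation}\label{osc}
\int_{Q_{\ell_n}}|\omega^\sharp(t_n)|\ge\tfrac12c_0A_n\ell_n^2 .
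\end{equation}
To see this, fix $n$ and suppose that there are counterexamples with $N\to\infty$. On each compact set, their vorticities are eventually bounded and weakly equicontinuous in time. Their velocities are locally equicontinuous in space, by interior estimates for $\cL$. As in Section \ref{sec:origin}, a subsequence converges to a bounded solution with datum $\omega_0^n$. By \cite{EJ}, this is the solution of Proposition \ref{prop:inst}. The left side of \eqref{osc} is weakly lower semicontinuous, so we have a contradiction.

\emph{The datum.} Let $0\le\chi\le1$ be a compactly supported function of Gevrey order $1/\alpha$, equal to $1$ on $[-1,1]$. Put
\[
\omega_0(x,\theta)=\sum_{n\ge n_0}\chi\Big(\frac{x-x_n}{N_n+nt_n}\Big)\,\omega_0^n(x-x_n,\theta).
\]
We choose $x_n\to-\infty$ so that the cutoffs have disjoint supports, the $n$-th lying in $\{r\le\ell_n\}$. Then $\omega_0$ has compact support in $\R^2$ and is smooth away from the origin.

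On the support of the $n$-th term in the sector, we have $r+\theta\le C\ell_n$. So $A_n\le Cn^{-1}(r+\theta)^{-\alpha}$ there. Also, $\theta/\ell_n$ satisfies uniform analytic bounds there as a function of $\eta$. Finally, for each $\sigma>1/\alpha$,
\[
\nu_n\ell_n^{-j}\le C_\sigma\,\ell_n^{-j}\exp\big(-\sigma\ell_n^{-1/\sigma}\big)\le C_\sigma(j!)^\sigma .
\]
Hence $\omega_0\in\cG^\sigma_{-\alpha}$ for every $\sigma>1/\alpha$.

\emph{Non-existence.} Suppose that an odd solution satisfies \eqref{low}. Then $w=iK*\omega$ and $\p_xw=iK*\p_x\omega$ are bounded, where $K$ is the kernel \eqref{K}. By \eqref{cyl}, $w$ is locally Lipschitz in $0<\theta<L$ and $\p_\theta w_2$ is bounded. Since $w_2$ vanishes on the boundary, trajectories stay in the open strip, and $\omega$ is constant along them. For large $n$ we have $|w|\le n$ and $t_n\le T$. So \eqref{osc} applies to $\omega(t,x+x_n,\theta)$. But \eqref{low} bounds the left side of \eqref{osc} by $C\ell_n^{3-\alpha}=Cn\ell_n\cdot A_n\ell_n^2$. This is a contradiction for large $n$.

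Suppose instead that there is a stratified solution with $Y_0=b$. The identities \eqref{sh} and \eqref{label} hold for any $\sigma$, so \eqref{osc} applies again. By \eqref{sh}, $|s|\le Ct$. Hence the inverse $b(t,x,\theta)$ of $Y$ satisfies $|\p_xb|\le Ct$. On the translate of $Q_{\ell_n}$, \eqref{label} shows that $\omega(t_n)$ differs by $O(A_n\nu_n)$ from a function of $b$ with Lipschitz constant $CA_n/\ell_n$. So the left side of \eqref{osc} is at most $C(t_n+\nu_n)A_n\ell_n^2$. This is again a contradiction. \qed

\section{The Biot--Savart law along a foliation}\label{sec:ell}

We now prove Proposition \ref{prop:ell}. The fundamental solution of $\cL$ on the cylinder is
\begin{equation}\label{K}
K(x,\theta)=\frac m{2\pi}\,\frac{e^{-2x}}{1-e^{-m(x-i\theta)}} .
\end{equation}
Indeed, $e^{2x}K$ is a meromorphic function of $x-i\theta$. Its only pole on the cylinder is at $0$, with principal part $\frac1{2\pi(x-i\theta)}$. Since $m\ge3$,
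\[
|\nabla^jK(x,\theta)|\le C_je^{-|x|/2}(|x|+|\theta|)^{-1-j}\qquad\text{for }|\theta|\le L .
\]
In the next two lemmas the parameter $\tau$ is fixed.

\subsection{First derivatives}
We begin with a Schauder estimate in the tangential variable alone. See \cite{DK} for estimates of this kind for second order equations.

\begin{lemma}\label{lem:sch}
If $|a-a^0|_0\le\epsilon_0$ with $\epsilon_0$ small, and $|F|_0<\infty$, then $\cL_aW=F$ has exactly one solution with $|W|_0+|\p_xW|_0<\infty$. It satisfies $|W|_0+|\p_xW|_0\le C|F|_0$.
\end{lemma}

\begin{proof}
Since $\cL_a=\cL_{a^0}+(a-a^0)(\p_x+2)$, a Neumann series reduces the statement to the case $a=a^0$. Let $\Lambda$ and $s$ be those of $Y_0$. Uniqueness follows from \eqref{change}. By \eqref{change} again, it suffices to prove the bound for
\[
W(x,b)=\int_\T I(x,b,b')\,db',\qquad I=\int_\R k\,f(x',b')\,dx',
\]
where $k=K(\Lambda(x,b)-\Lambda(x',b'))$ and $f=(1-is)F$. We normalize $|f|_0\le1$.

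Let $d$ be the distance from $b$ to $b'$ in $\T$, and let $\varrho=|x-x'|+d$. Observe that
\[
(\p_x+\p_{x'})k=\big(s(x,b)-s(x',b')\big)\,\p_\theta K\big(\Lambda(x,b)-\Lambda(x',b')\big).
\]
Because $\Lambda$ is bi-Lipschitz and $s$ is Lipschitz,
\[
|\p_x^jk|\le Ce^{-|x-x'|/2}\varrho^{-1-j}\ \ (j\le2),\qquad|\p_x^j(\p_x+\p_{x'})k|\le Ce^{-|x-x'|/2}\varrho^{-1-j}\ \ (j\le1).
\]
For $d>0$ and $j=1,2$ we write
\[
\p_x^jI=\int\p_x^jk\,\big(f(x',b')-f(x,b')\big)dx'+f(x,b')\int\p_x^{j-1}(\p_x+\p_{x'})k\,dx' .
\]
This gives $|I|+|\p_xI|\le Cd^{-1/2}$ and $|\p_x^2I|\le Cd^{-3/2}$. Hence $W$ and $\p_xW$ are bounded, and
\[
|\p_xW(x_1,b)-\p_xW(x_2,b)|\le C\int_\T\min\big(d^{-1/2},|x_1-x_2|d^{-3/2}\big)db'\le C|x_1-x_2|^{1/2}.\qedhere
\]
\end{proof}

The next lemma quantifies the loss of derivatives caused by an unbounded source.

\begin{lemma}\label{lem:mor}
Let $a$ be as in Lemma \ref{lem:sch}, and let $0<\beta\le1$ and $0<\delta\le L$. If $|F|_\beta+|\p_xF|_\beta<\infty$, then $\cL_aW=F$ has a solution with
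\[
|W|_0+|\p_xW|_0\le C\big(\delta^{-\beta}|F|_\beta+\delta^{1-\beta}|\p_xF|_\beta\big).
\]
\end{lemma}

\begin{proof}
Set
\[
F^\delta(x,b)=\frac1\delta\int_0^\delta F(x,b-y)\,dy,\qquad\Theta(x,b)=\int_0^\delta\Big(1-\frac y\delta\Big)F(x,b-y)\,dy .
\]
Then $\p_b\Theta=F-F^\delta$. Moreover $|F^\delta|_0\le\delta^{-\beta}|F|_\beta$, and $|\p_x^j\Theta|_0\le\delta^{1-\beta}|\p_x^jF|_\beta$ for $j=0,1$. The function $W=i\Theta+\tilde W$ solves the equation provided that $\cL_a\tilde W=F^\delta-ia(\p_x+2)\Theta$. Lemma \ref{lem:sch} provides such a $\tilde W$ and bounds it.
\end{proof}

By the uniqueness in Lemma \ref{lem:sch}, this solution does not depend on $\beta$ or $\delta$.

\subsection{Higher derivatives}
\begin{proof}[Proof of Proposition \ref{prop:ell}]
Existence and uniqueness follow from the two lemmas. Applying them to difference quotients in $x$ and $\tau$ shows, by induction, that all the numbers
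\[
P_n=\frac{\lambda^n}{(n!)^\sigma}\big(|D^nW|_0+|D^n\p_xW|_0\big)
\]
are finite. For a derivative $\p^\gamma$ of order $n$ in $(x,\tau)$,
\[
\cL_a\p^\gamma W=\p^\gamma F-\sum_{0<\gamma'\le\gamma}\binom\gamma{\gamma'}\p^{\gamma'}a\,(\p_x+2)\p^{\gamma-\gamma'}W .
\]
We apply Lemma \ref{lem:sch} to the sum. To $\p^\gamma F$ we apply Lemma \ref{lem:mor}, with $\beta=\alpha$ and $\delta=L\lambda(n+1)^{-\sigma}$. This gives
\[
P_n\le C\lambda^{-\alpha}(n+1)^{\alpha\sigma}(F_n+F_{n+1})+C\sum_{k=1}^na_kP_{n-k}.
\]
Since $\sigma\le1/\alpha$, we have $(n+1)^{\alpha\sigma}\le n+1$. This is the only place where the upper bound on $\sigma$ enters the estimates.

Multiply by $(n+1)^j$, for $j=0$ or $1$, and sum over $n\le N$. Since $n+1\le(k+1)(n-k+1)$, condition \eqref{small} bounds the contribution of the last term by $C\epsilon_0\sum_{n\le N}(n+1)^jP_n$. For small $\epsilon_0$ we absorb it. Letting $N\to\infty$ gives the first estimate in \eqref{ell}. The second follows in the same way, with $\beta=1$ and $\delta=L$.
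\end{proof}

\appendix
\section{An unstable layer}

\begin{lemma}\label{lem:ray}
For $0<\alpha<1$ there is $\bar g\in C_c^\infty(0,\infty)$, of Gevrey order $1/\alpha$, such that the operator \eqref{A} has an eigenfunction $\phi_*(y)e^{ix/2}$ whose eigenvalue has positive real part.
\end{lemma}

\begin{proof}
We perturb Rayleigh's piecewise linear flow \cite{R}. Let $\bar g$ be the convolution of $\mathbf 1_{[R-1,R+1]}$ with a nonnegative mollifier of width $\epsilon$ and Gevrey order $1/\alpha$. Let $J=[R-2,R+2]$. For $\operatorname{Im}c>0$, define a compact operator on $C^{1/2}(J)$, holomorphic in $c$, by
\[
\mathcal T(c)\psi(y)=\int_J\big(e^{-|y-y'|/2}-e^{-(y+y')/2}\big)\frac{\bar g'(y')\psi(y')}{\bar U(y')-c}\,dy' .
\]
If $\psi=\mathcal T(c)\psi\ne0$, then $\phi_*=-\bar g'\psi/(\bar U-c)$ is nonzero, and $\Delta_D^{-1}(\phi_*e^{ix/2})=\psi e^{ix/2}$ for $y\in J$. So $\phi_*e^{ix/2}$ is an eigenfunction of $\cA$ with eigenvalue $-ic/2$, which has positive real part.

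Translate $J$ to $[-2,2]$, and let $\epsilon\to0$ and $R\to\infty$. The operators $\mathcal T(c)$ are uniformly bounded from $C^{1/2}$ to the Lipschitz functions. As operators from $C^{1/2}$ to $L^\infty$, they converge to
\[
\mathcal T_0(c)\psi(y)=e^{-|y+1|/2}\frac{\psi(-1)}{2-c}+e^{-|y-1|/2}\frac{\psi(1)}c .
\]
By interpolation they converge in norm on $C^{1/2}$, locally uniformly in $c$. Evaluating at $y=\pm1$ shows that $1-\mathcal T_0(c)$ fails to be invertible exactly when $(c-1)^2=-e^{-2}$.

Take a small closed disc centered at $1+i/e$. Suppose that $1-\mathcal T(c)$ were invertible on this disc along a sequence $\epsilon\to0$, $R\to\infty$. The inverses would be uniformly bounded on the boundary circle, and hence at the center by the maximum principle. Then $1-\mathcal T_0(1+i/e)$ would be invertible, which it is not. So for small $\epsilon$ and large $R$, the compact operator $\mathcal T(c)$ has the eigenvalue $1$ for some $c$ in the disc.
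\end{proof}

\end{document}
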